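\documentclass[11pt]{amsart}
\usepackage{palatino}
\usepackage{amssymb, amsfonts, amsmath, amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\numberwithin{equation}{section}

\begin{document}

\title{\bf The Free Poincar\'e Inequality by Linear Perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ledoux and Popescu proved that, for an equilibrium measure supported on one interval, each of the free transportation, Log-Sobolev and HWI inequalities implies the free Poincar\'e inequality with the same constant. We give a short proof. We add to the equilibrium measure a small signed measure supported strictly inside the interval, so that the endpoints do not move and the energy is exactly quadratic. The test functions reached in this way are dense, because $C_c^\infty(0,\pi)$ is dense in $H^1_0(0,\pi)$. This also answers a question raised at the end of their paper. The argument applies whenever the equilibrium measure has a continuous positive density with respect to a semicircular law.
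\end{abstract}

\maketitle

The classical Poincar\'e inequality $\rho\Var_\mu(f)\le\int|\nabla f|^2d\mu$ is the infinitesimal form of both the Log-Sobolev and the transportation inequality. Testing either of them on $(1+tF)\mu$ and keeping the terms of order $t^2$ produces it, with no loss in the constant (see \cite{OV,Vi}).

In one dimensional free probability, relative entropy is replaced by $E_V(\nu)-E_V(\mu_V)$, where
\[
E_V(\nu)=\int V\,d\nu-\iint\log|x-y|\,\nu(dx)\nu(dy)
\]
and the equilibrium measure $\mu_V$ minimizes $E_V$ among probability measures. Free transportation inequalities were obtained in \cite{BV,HPU}, the free Log-Sobolev inequality in \cite{BS,Bi}, and the free HWI inequality in \cite{LP1}. The last paper also introduced a free Poincar\'e inequality. When $\mu_V$ has support $[-2,2]$, it reads
\begin{equation}\label{e:intro}
2\rho\int_{-2}^2\int_{-2}^2\left(\frac{f(x)-f(y)}{x-y}\right)^2\frac{(4-xy)\,dx\,dy}{4\pi^2\sqrt{(4-x^2)(4-y^2)}}\le\int(f')^2d\mu_V .
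\end{equation}
Ledoux and Popescu \cite[Theorem 7]{LP2} showed that each of the three other inequalities implies \eqref{e:intro}. The purpose of this note is to give a simpler proof of their theorem.

The proof in \cite{LP2} replaces $V$ by $V+tf$, which moves the endpoints of the support. It then needs a second order expansion of the minimal energy, in which the contributions of the endpoints cancel through a family of integration by parts identities. It also needs an analysis of the singular differential equation satisfied by the transport map at the endpoints. The same paper considers the classical perturbation $(1+tF)\mu_V$ and sets it aside, because it only reaches functions $f$ subject to two linear constraints. How to remove the constraints is left there as a question.

We show that the constraints cost nothing. If $f(2\cos\theta)=\sum a_n\cos n\theta$, the perturbation attached to $f$ changes the distribution function of $\mu_V$ by a multiple of $k(\theta)=\sum a_n\sin n\theta$. The constraints say that $k'(0)=k'(\pi)=0$. But both sides of \eqref{e:intro} are continuous for the $L^2$ norm of $k'$, so we may even assume that $k$ vanishes near $0$ and $\pi$. The perturbation then stays away from the endpoints. The energy and the Fisher information are computed exactly, and the Wasserstein distance comes from a first order Taylor expansion on a compact set.

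The ingredients have the following sources. The Chebyshev expansion of the logarithmic kernel is Haagerup's lemma, as used in \cite{GP,LP2}. The operator $\cU$, the signed measures $\sigma_f$ and the equivalent forms of \eqref{e:intro} come from \cite{LP2}; we prove from scratch the little we need about them. The linearization of $W_2$ is classical \cite{OV,Pe}. Closest to our argument is \cite[Section 3]{Po1}, where Popescu expands the energy and the $W_p$ distance along perturbations supported inside the interval, in order to disprove a potential independent transportation inequality. He states without details that the inequality so obtained extends to perturbations reaching the endpoints, and he notes the kinship with the free Poincar\'e inequality without pursuing it. What we add is the approximation in Lemma~\ref{l:dense} and the resulting proof of the whole theorem. For refinements of \eqref{e:intro} see \cite{HP}, and for the corresponding theory on the circle see \cite{Po2}.

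Section~\ref{s:1} gathers the notation and a few Chebyshev identities, and Section~\ref{s:2} states the three forms of the Poincar\'e inequality. Section~\ref{s:3} contains the approximation and the perturbation. The theorem is deduced in Section~\ref{s:4}. Results of \cite{LP2,Po1} are numbered as in the arXiv versions.

\section{Preliminaries}\label{s:1}

A potential is a continuous function $V:\R\to\R$ with $V(x)-2\log|x|\to+\infty$ as $|x|\to\infty$. We write
\[
\Lambda\nu(x)=2\int\log|x-y|\,\nu(dy),\qquad H\nu(x)=p.v.\int\frac{2}{x-y}\,\nu(dy).
\]
The relative free Fisher information is $I_V(\nu)=\int(H\nu-V')^2d\nu$, and $W_2$ is the Wasserstein distance for the cost $|x-y|^2$. We use three textbook facts.

\begin{enumerate}
\item[(F1)] The minimizer $\mu_V$ exists, is unique and has compact support. On this support, $V-\Lambda\mu_V$ is constant quasi-everywhere, hence Lebesgue almost everywhere \cite[Theorem I.1.3]{ST}.
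\item[(F2)] If $\nu$ has a bounded, compactly supported density, then $\Lambda\nu$ is locally absolutely continuous and $(\Lambda\nu)'=H\nu$ almost everywhere. Indeed, replacing $|x-y|$ by $\max(|x-y|,\varepsilon)$ in $\Lambda\nu$ gives a primitive of the truncated Hilbert transform, and the latter converges in $L^2$ and almost everywhere \cite[Chapter II]{St}.
\item[(F3)] If $\nu,\mu$ are compactly supported probability measures on $\R$ and a non-decreasing map $S$ pushes $\nu$ to $\mu$, then $W_2^2(\nu,\mu)=\int(S(x)-x)^2\nu(dx)$ \cite[Section 2.2]{Vi}.
\end{enumerate}

On $[-2,2]$ and its square, consider the probability measures
\[
\alpha(dx)=\frac{\sqrt{4-x^2}}{2\pi}\,dx,\qquad
\beta(dx)=\frac{dx}{\pi\sqrt{4-x^2}},\qquad
\omega(dx\,dy)=\frac{4-xy}{4}\,\beta(dx)\beta(dy).
\]
For $b\in\R$ and $c>0$, their images under $x\mapsto b+cx$ (in each variable) are denoted by $\alpha_{b,c}$, $\beta_{b,c}$, $\omega_{b,c}$, and $J_{b,c}=[b-2c,b+2c]$. For $f\in C^1(J_{b,c})$, put
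\[
Df(x,y)=\frac{f(x)-f(y)}{x-y},\qquad \cU_{b,c}f(x)=\int Df(x,y)\,\beta_{b,c}(dy),\qquad \cU=\cU_{0,1}.
\]
Both functions are continuous and bounded by $\|f'\|_\infty$. All the integrals below that involve $f$, $f'$, $Df$ and $\cU f$ are therefore continuous for the $C^1$ norm, in which polynomials are dense.

\subsection{Chebyshev Polynomials}

With $x=2\cos\theta$, $\theta\in[0,\pi]$, we have $d\beta=\frac1\pi d\theta$ and $d\alpha=\frac2\pi\sin^2\theta\,d\theta$. For $n\ge0$ define polynomials by
\[
\phi_n(x)=\cos n\theta,\qquad \psi_{n-1}(x)=\frac{\sin n\theta}{\sin\theta}.
\]
The family $(\psi_n)_{n\ge0}$ is orthonormal in $L^2(\alpha)$. The smooth functions on $[-2,2]$ are exactly the sums $\sum a_n\phi_n$ with rapidly decreasing coefficients, and such series may be differentiated term by term.

\begin{lemma}\label{l:cheb}
\begin{enumerate}
\item For $n\ge1$, $\Lambda(\phi_n\beta)=-\frac2n\phi_n$ on $[-2,2]$.
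\item For $n\ge0$, $\phi_n'=\frac n2\psi_{n-1}$ and $\cU\phi_n=\frac12\psi_{n-1}$.
\item For $f\in C^1([-2,2])$, $\iint(Df)^2d\omega=\int f'\,\cU f\,d\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $x=2\cos u$ and $y=2\cos v$,
\[
\log|x-y|=\log|1-e^{i(u+v)}|+\log|1-e^{i(u-v)}|=-\sum_{m\ge1}\frac2m\cos mu\cos mv,
\]
with convergence in $L^2(dv)$ for each $u$. Integrate against $\frac2\pi\cos nv\,dv$.

(2) The first formula is the chain rule. Next, $\cU(xg)=x\,\cU g+\int g\,d\beta$, and $\int\phi_n\,d\beta=0$ for $n\ge1$. Hence $\cU\phi_n$ obeys the recurrence $q_{n+1}=xq_n-q_{n-1}$, as do $\phi_n$ and $\psi_{n-1}$. The formula holds for $n=0,1$, and so for all $n$.

(3) Fix $y\in(-2,2)$. The function $x\mapsto(f(x)-f(y))\,Df(x,y)\sqrt{4-x^2}$ vanishes at $\pm2$ and has derivative
\[
2f'(x)\,Df(x,y)\sqrt{4-x^2}-Df(x,y)^2\frac{4-xy}{\sqrt{4-x^2}}.
\]
Integrate against $\frac1{4\pi}\,dx\,\beta(dy)$.
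\end{proof}

To a smooth $f=\sum a_n\phi_n$ we attach a function and a signed measure on $[-2,2]$,
\[
h_f(x)=\frac{\sqrt{4-x^2}}{2\pi}\,\cU f(x),\qquad \sigma_f(dx)=h_f'(x)\,dx.
\]
By Lemma~\ref{l:cheb}(2),
\begin{equation}\label{e:h}
h_f(2\cos\theta)=\frac1{2\pi}\sum_{n\ge1}a_n\sin n\theta,\qquad\text{so that}\qquad
\sigma_f=-\frac12\sum_{n\ge1}na_n\phi_n\,\beta .
\end{equation}
Lemma~\ref{l:cheb}(1) and an integration by parts now give
\begin{equation}\label{e:sigma}
\Lambda\sigma_f=f-\int f\,d\beta\ \text{ on }[-2,2],\qquad
\int g\,d\sigma_f=-\int g'\,\cU f\,d\alpha\ \text{ for }g\in C^1([-2,2]).
\end{equation}
In particular, $\sigma_f$ has total mass zero.

\subsection{The Equilibrium Measure}

The hypotheses of \cite[Theorem 7]{LP2} are the following.

\begin{assumption}\label{A}
The potential $V$ is $C^3$. The function $(c,b)\mapsto\log c-\frac12\int V\,d\beta_{b,c}$ has a unique maximizer $(c,b)$. For this pair, $\mu_V$ has support $J_{b,c}$ and $\cU_{b,c}(V')>0$ on $J_{b,c}$.
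\end{assumption}

They enter only through the classical formula for the density (see \cite[Chapter IV]{ST}), whose proof we include for completeness.

\begin{proposition}\label{p:density}
Under Assumption~\ref{A}, $\mu_V=w\,\alpha_{b,c}$ with $w=c^2\,\cU_{b,c}(V')$. In particular, $w$ is continuous and positive on $J_{b,c}$.
\end{proposition}

\begin{proof}
Replacing $V(x)$ by $V(b+cx)$, we may take $(b,c)=(0,1)$. The gradient vanishes at the maximizer, so $\int V'd\beta=0$ and $\int xV'd\beta=2$. For $C^1$ functions $f,g$,
\[
\int(f\,\cU g+g\,\cU f)\,d\alpha=\frac12\left(\int f\,d\beta\int xg\,d\beta+\int xf\,d\beta\int g\,d\beta\right).
\]
Indeed, for $f=\phi_m$ and $g=\phi_n$ the left side is $\frac1\pi\int_0^\pi\sin\theta\sin((m+n)\theta)\,d\theta$, and both sides equal $\frac12$ if $m+n=1$ and $0$ otherwise. Now let $f$ be a polynomial. Since $|\sigma_f|$ is bounded by a multiple of $\beta$, Fubini's theorem applies to the logarithmic kernel. Together with \eqref{e:sigma} and (F1), it gives
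\[
\int f\,d\mu_V-\int f\,d\beta=\int\Lambda\sigma_f\,d\mu_V=\int\Lambda\mu_V\,d\sigma_f=\int V\,d\sigma_f=-\int V'\,\cU f\,d\alpha .
\]
By the previous identity with $g=V'$, the last term is $\int f\,\cU(V')\,d\alpha-\int f\,d\beta$.
\end{proof}

\section{Poincar\'e's Inequality and Its Equivalent Forms}\label{s:2}

Let $\mu=w\,\alpha_{b,c}$ be a probability measure, with $w$ continuous and positive on $J_{b,c}$. For $f\in C^1(J_{b,c})$ set
\[
\cA(f)=c^2\iint(Df)^2d\omega_{b,c},\qquad
\cB(f)=c^4\int\frac{(\cU_{b,c}f)^2}{w}\,d\alpha_{b,c},\qquad
\cC(f)=\int(f')^2d\mu .
\]

\begin{definition}
For $\rho\in\R$, the measure $\mu$ satisfies $P(\rho)$, $P_2(\rho)$ or $P_3(\rho)$ if the corresponding inequality holds for every $f\in C^1(J_{b,c})$:
\begin{align*}
P(\rho):&\qquad 2\rho\,\cA(f)\le\cC(f),\\
P_2(\rho):&\qquad 2\rho\,\cB(f)\le\cA(f),\\
P_3(\rho):&\qquad \cA(f)\le2\sqrt{\cB(f)\,\cC(f)}-2\rho\,\cB(f).
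\end{align*}
\end{definition}

Rescaling $J_{b,c}$ to $[-2,2]$ turns $(\cA,\cB,\cC)$ into $(\cA,c^{-2}\cB,c^2\cC)$. Each inequality thus becomes the same one on $[-2,2]$, with $\rho c^2$ in place of $\rho$. In \cite{LP2}, $P_2$ and $P_3$ are proved for $c=1$, where they coincide with the above. The displays there for general $c$ omit powers of $c$, which we have restored as scaling requires.

\begin{proposition}\label{p:equiv}
For $\rho>0$, the inequalities $P(\rho)$, $P_2(\rho)$ and $P_3(\rho)$ are equivalent.
\end{proposition}

\begin{proof}
Take $(b,c)=(0,1)$. By Lemma~\ref{l:cheb}(3) and Cauchy--Schwarz, $\cA\le\sqrt{\cB\cC}$. So $P_2(\rho)$ gives $\cA+2\rho\cB\le2\cA\le2\sqrt{\cB\cC}$, which is $P_3(\rho)$. In turn $P_3(\rho)$ gives $P(\rho)$, since $2\sqrt{\cB\cC}-2\rho\cB\le\cC/(2\rho)$.

Finally, assume $P(\rho)$. The form $(g,f)\mapsto\int g'\,\cU f\,d\alpha$ is symmetric and non-negative by Lemma~\ref{l:cheb}(2), and its quadratic form is $\cA$. Given $f$, choose $g$ with $g'=\cU f/w$. Then $\int g'\,\cU f\,d\alpha=\cB(f)=\cC(g)$, whence $2\rho\,\cB(f)^2\le2\rho\,\cA(g)\cA(f)\le\cB(f)\cA(f)$. This is $P_2(\rho)$.
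\end{proof}

\section{Perturbation of the Equilibrium Measure}\label{s:3}

In this section $\mu_V=w\,\alpha$, with $w$ continuous and positive on $[-2,2]$, and $\cA,\cB,\cC$ refer to this measure. Let $\cD$ be the set of smooth functions $f$ on $[-2,2]$ for which $h_f$ vanishes near $\pm2$.

\begin{lemma}\label{l:dense}
For every $f\in C^1([-2,2])$ there are $f_j\in\cD$ such that $\cA(f_j)\to\cA(f)$, $\cB(f_j)\to\cB(f)$ and $\cC(f_j)\to\cC(f)$.
\end{lemma}

\begin{proof}
We may assume that $f=\sum a_n\phi_n$ is a polynomial. The function $k(\theta)=\sum a_n\sin n\theta$ vanishes at $0$ and $\pi$. Let $k_j=\chi_jk$, where $\chi_j\in C_c^\infty(0,\pi)$ equals $1$ on $[1/j,\pi-1/j]$, $0\le\chi_j\le1$ and $|\chi_j'|\le2j$. Then $k_j'-k'$ is bounded uniformly in $j$ and vanishes outside a set of length $2/j$, so it tends to $0$ in $L^2(0,\pi)$.

The odd periodic extension of $k_j$ is smooth, so $k_j=\sum_{n\ge1} a_{n,j}\sin n\theta$ with coefficients rapidly decreasing in $n$. By \eqref{e:h}, $f_j=\sum_{n\ge1} a_{n,j}\phi_n$ belongs to $\cD$. By Lemma~\ref{l:cheb}(2) and Parseval's identity,
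\[
\|\cU(f_j-f)\|_{L^2(\alpha)}^2\le\|f_j'-f'\|_{L^2(\alpha)}^2
=\frac14\sum_{n\ge1}n^2(a_{n,j}-a_n)^2=\frac1{2\pi}\int_0^\pi(k_j'-k')^2d\theta\longrightarrow0 .
\]
The three limits follow, because $\cA(f)=\int f'\,\cU f\,d\alpha$ and $w$ and $1/w$ are bounded.
\end{proof}

\begin{proposition}\label{p:pert}
Let $f\in\cD$. For small $t$, $\nu_t=\mu_V+t\sigma_f$ is a probability measure on $[-2,2]$ with a continuous density, and
\begin{align}
E_V(\nu_t)-E_V(\mu_V)&=\tfrac12\,t^2\cA(f),\label{e:E}\\
I_V(\nu_t)&=t^2\,\cC(f)+O(t^3),\label{e:I}\\
W_2^2(\nu_t,\mu_V)&=t^2\,\cB(f)+o(t^2).\label{e:W}
\end{align}
\end{proposition}

\begin{proof}
Write $h=h_f$, and let $p$ be the Lebesgue density of $\mu_V$. The function $h$ is smooth and supported in a compact set $K\subset(-2,2)$, on which $p$ has a positive minimum. Thus, for small $t$, the density $p+th'$ of $\nu_t$ is positive on $(-2,2)$. Its integral is $1$.

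By (F1) and continuity, $V-\Lambda\mu_V$ is constant on $[-2,2]$. Expanding the quadratic functional $E_V$ and using \eqref{e:sigma}, we get
\[
E_V(\nu_t)-E_V(\mu_V)=t\int(V-\Lambda\mu_V)\,d\sigma_f-\frac{t^2}2\int\Lambda\sigma_f\,d\sigma_f=\frac{t^2}2\int f'\,\cU f\,d\alpha .
\]
This is \eqref{e:E}, by Lemma~\ref{l:cheb}(3).

By \eqref{e:sigma} again, $\Lambda\nu_t-V-tf$ is constant on $[-2,2]$. Differentiating with (F2) gives $H\nu_t-V'=tf'$ almost everywhere on $[-2,2]$. Hence $I_V(\nu_t)=t^2\int(f')^2d\nu_t$, which proves \eqref{e:I}.

Let $G$ be the distribution function of $\mu_V$, a $C^1$ diffeomorphism from $(-2,2)$ onto $(0,1)$. The distribution function of $\nu_t$ is $G+th$, so the increasing map $S_t=G^{-1}\circ(G+th)$ pushes $\nu_t$ to $\mu_V$. It is the identity outside $K$. Since $(G^{-1})'$ is uniformly continuous near $G(K)$, we have $S_t(x)-x=t\,h(x)/p(x)+o(t)$ uniformly on $K$. By (F3),
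\[
W_2^2(\nu_t,\mu_V)=\int_K(S_t(x)-x)^2\,(p+th')\,dx=t^2\int_K\frac{h^2}{p}\,dx+o(t^2).
\]
The last integral equals $\int w^{-1}(\cU f)^2d\alpha=\cB(f)$.
\end{proof}

\section{Poincar\'e's Inequality from the Other Functional Inequalities}\label{s:4}

\begin{definition}
The measure $\mu_V$ satisfies the free transportation, Log-Sobolev or HWI inequality with constant $\rho$ if, respectively,
\begin{align*}
T(\rho):&\qquad \rho\,W_2^2(\nu,\mu_V)\le E_V(\nu)-E_V(\mu_V),\\
LSI(\rho):&\qquad 4\rho\,\big(E_V(\nu)-E_V(\mu_V)\big)\le I_V(\nu),\\
HWI(\rho):&\qquad E_V(\nu)-E_V(\mu_V)\le\sqrt{I_V(\nu)}\,W_2(\nu,\mu_V)-\rho\,W_2^2(\nu,\mu_V).
\end{align*}
\end{definition}

These are usually required for all sufficiently regular probability measures $\nu$. We use them only when $\nu-\mu_V$ has a smooth density, compactly supported in the interior of the support of $\mu_V$.

\begin{theorem}\label{t:main}
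Let $V$ satisfy Assumption~\ref{A}. More generally, let $V$ be any potential such that $\mu_V=w\,\alpha_{b,c}$ with $w$ continuous and positive on $J_{b,c}$. Then, for $\rho\ge0$,
\[
T(\rho)\implies P(\rho)\text{ and }P_2(\rho),\qquad\qquad LSI(\rho)\implies P(\rho),
\]
and, for every $\rho\in\R$,
\[
HWI(\rho)\implies P_3(\rho).
\]
If $\rho>0$, each of $T(\rho)$, $LSI(\rho)$ and $HWI(\rho)$ implies all of $P(\rho)$, $P_2(\rho)$ and $P_3(\rho)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:density}, it suffices to treat the more general hypothesis. Rescaling $J_{b,c}$ to $[-2,2]$ preserves energy differences, divides $W_2^2$ by $c^2$ and multiplies $I_V$ by $c^2$. It therefore changes $\rho$ into $\rho c^2$ in all six inequalities, and we may take $(b,c)=(0,1)$.

Let $f\in\cD$. Apply $T(\rho)$, $LSI(\rho)$ or $HWI(\rho)$ to $\nu_t$, divide by $t^2$ and let $t\to0$. Proposition~\ref{p:pert} gives, respectively,
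\[
\rho\,\cB(f)\le\tfrac12\cA(f),\qquad 2\rho\,\cA(f)\le\cC(f),\qquad \tfrac12\cA(f)\le\sqrt{\cB(f)\,\cC(f)}-\rho\,\cB(f).
\]
By Lemma~\ref{l:dense}, each of these extends to all $f\in C^1([-2,2])$. They are $P_2(\rho)$, $P(\rho)$ and $P_3(\rho)$. The remaining assertions follow from Proposition~\ref{p:equiv} when $\rho>0$, and $P(0)$ is trivial.
\end{proof}

\begin{remark}
For $\rho\le0$, the inequality $P_3(\rho)$ holds even without $HWI(\rho)$, because $\cA\le\sqrt{\cB\cC}$.
\end{remark}

\begin{remark}
The question at the end of \cite{LP2} is how to pass to arbitrary $C^1$ functions from those satisfying $\int f'd\beta=\int xf'd\beta=0$. For smooth $f=\sum a_n\phi_n$ and $k=\sum a_n\sin n\theta$, Lemma~\ref{l:cheb}(2) gives
\[
k'(0)=\int(x+2)f'\,d\beta,\qquad k'(\pi)=\int(x-2)f'\,d\beta .
\]
Every $f\in\cD$ therefore satisfies both constraints, and Lemma~\ref{l:dense} provides the passage. The constraints are closed in $C^1$, but not for the seminorm $\|f'\|_{L^2(\alpha)}$, which is the one that controls the inequalities.
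\end{remark}

\end{document}
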